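\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
}

\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{Lines spanned by real point sets of bounded algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Zeeuw conjectured that $n$ points in the real plane, at most $n/2$ of them collinear, have at least $3n^2/8$ incidences with the lines they span. We prove this up to $o(n^2)$ for all sets of rational points, and more generally for points with coordinates in a field of bounded degree. The result follows from an asymptotically sharp lower bound, $n^2/4$, for the number of regions of the dual arrangement. For these sets it raises the constant in the weak Dirac theorem from $1/3$ to $3/8$, and the constant in Beck's theorem from $1/9$ to $1/8$.
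\end{abstract}

\section{Introduction and the main result}

We say that a finite set $P\subset\mathbb RP^2$ has {\it degree at most $D$} if its points have homogeneous coordinates in one subfield of $\mathbb R$ of degree at most $D$ over a field $\mathbb Q(t_1,\dots,t_s)$, where $s\ge 0$ and the $t_i$ are algebraically independent. Our main result is the following.

\begin{theorem}\label{main}
For every $D$ and every $\varepsilon>0$ there is $n_0$ with the following property. Let $P\subset \mathbb RP^2$ be a set of $n\ge n_0$ points of degree at most $D$, with at most $n/2$ points on any line. Then
\begin{enumerate}
\item the $n$ lines dual to $P$ cut $\mathbb RP^2$ into at least $(\frac14-\varepsilon)n^2$ regions;
\item $P$ spans at least $(\frac18-\varepsilon)n^2$ lines;
\item there are at least $(\frac38-\varepsilon)n^2$ incidences between $P$ and the lines it spans.
\end{enumerate}
\end{theorem}

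\begin{corollary}\label{dirac}
Every non-collinear set of $n\ge n_0$ points of degree at most $D$ contains a point that lies on at least $(\frac38-\varepsilon)n$ spanned lines.
\end{corollary}

The case $D=1$ includes all subsets of $\mathbb Z^2$, with no restriction on the size of the coordinates. The constant $\frac14$ is best possible, as is shown by two lines with $n/2$ integer points on each.

Langer \cite{La} proved that $n$ points of $\mathbb CP^2$, at most $2n/3$ of them collinear, have at least $n(n+3)/3$ incidences with their spanned lines. An elementary proof and further references can be found in \cite{KrL}. From this inequality Han \cite{H} obtained a point on at least $n/3+1$ spanned lines, de Zeeuw \cite{dZ} obtained $n^2/9$ spanned lines in the real plane, and Annor and Payne \cite{AP} obtained $n^2/6$ regions. As far as we know, no larger constants have been published, even for integer points. The strong Dirac conjecture, which goes back to \cite{Di}, asks for a point on $n/2-O(1)$ spanned lines.

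Langer's inequality is sharp over $\mathbb C$. Over $\mathbb R$, a regular polygon together with the directions of its chords has about $3n^2/8$ incidences, and de Zeeuw proposed that one cannot do better \cite[Conjecture 1.5]{dZ}.

\begin{conjecture}\label{zeeuw}
A set of $n$ points in $\mathbb R^2$ with at most $n/2$ on a line has at least $3n^2/8$ incidences with the lines it spans.
\end{conjecture}

Theorem \ref{main} proves the asymptotic form of this conjecture for sets of bounded degree. We do not prove it for arbitrary real sets, whose degree can grow with $n$; see Section \ref{discussion}.

\medskip
{\bf About the proof.} For a line $\ell$ spanned by $P$ put $r(\ell)=|P\cap \ell|$, and let
$$b(P)=\sum_\ell\,(r(\ell)-1).$$
All three parts of the theorem follow from $b(P)\ge(\frac14-o(1))n^2$. The constant comes from a count familiar from the finite field method \cite{At}. The lines dual to a set $P$ of $n$ points over $\mathbb F_q$ cover $n(q+1)-b(P)$ of the $q^2+q+1$ points of the plane. For $q<n$ this gives $b(P)\ge q(n-q)$, and the best choice is $q\approx n/2$.

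We therefore reduce $P$ modulo a prime. The difficulty is that many points can have the same reduction. In Section \ref{multi} we extend the count to lines with multiplicities, using logarithmic vector fields. The extended count can overestimate the contribution of a vertex only when four lines through it have a cross-ratio that degenerates modulo the prime. In Section \ref{degenerate} we show that for a large prime there are only $o(n^2)$ such vertices. This proves the theorem unless more than half of $P$ lies on a bounded number of lines, a case handled in Section \ref{proof} by additive combinatorics.

\section{Lines with multiplicities}\label{multi}

For a finite multiset $A$ of lines, $|A|$ is its size counted with multiplicity, and $A_v$ is the multiset of its lines through a point $v$.

\subsection{Exponents}

Let $k$ be a field and let $A$ be a multiset of concurrent lines over $k$. In affine coordinates centred at a common point, it consists of distinct lines $\alpha_i(s,t)=0$ with multiplicities $m_i$. Put $S=k[s,t]$ and consider the map
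\begin{equation}\label{map}
S^2\longrightarrow\bigoplus_i S/(\alpha_i^{m_i}),\qquad (f,g)\mapsto(\alpha_i(f,g))_i .
\end{equation}
Its kernel $\Der(A)$ is Ziegler's module of logarithmic vector fields \cite{Z}. The image has no submodule of finite length, so $\Der(A)$ is a free graded module of rank two. The degrees $d_1\le d_2$ of a homogeneous basis are the {\it exponents} of $A$. We put
$$\Phi(A)=d_1d_2 .$$

The cokernel $C(A)$ of (\ref{map}) is supported at the origin, so its Hilbert series
$$\frac{\sum_i(1-z^{m_i})-(1-z^{d_1})-(1-z^{d_2})}{(1-z)^2}$$
is a polynomial. Expanding at $z=1$ we get
\begin{equation}\label{length}
d_1+d_2=|A|,\qquad \dim C(A)=\sum_{i<j}m_im_j-\Phi(A).
\end{equation}
In particular $\Phi(A)\le |A|^2/4$. If $A$ has at most one distinct line, then $\Phi(A)=0$. If it has two, then $C(A)=0$ and $\Phi(A)=m_1m_2$. If it consists of $r\ge2$ lines of multiplicity one, then $(s,t)$ is an element of least degree in $\Der(A)$, and $\Phi(A)=r-1$.

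The next inequality is due to Yoshinaga \cite{Y1} for lines of multiplicity one; see Abe and K\"uhne \cite{AK} for multiplicities. We include a proof valid in all characteristics.

\begin{lemma}\label{affine}
Let $A$ be a finite multiset of lines in $k^2$, and let $A_\infty$ be obtained by translating each of them to the origin. Then
$\sum_{v\in k^2}\Phi(A_v)\ge\Phi(A_\infty)$.
\end{lemma}

{\bf Proof.} Let $A_\infty$ consist of the lines $\alpha_i=a_is+b_it=0$ with multiplicities $m_i$, where $1\le i\le h$. The $i$-th parallel class of $A$ is given, with its multiplicities, by $F_i(\alpha_i)=0$ for a monic polynomial $F_i$ of degree $m_i$. Let $C$ be the quotient of $S^h$ by the vectors $(a_i)_i$ and $(b_i)_i$ and by the products of $F_i(\alpha_i)$ with the $i$-th basis vector.

The module $C$ is supported at the crossing points of $A$, and its localisation at $v$ is $C(A_v)$. The top degree parts of the relations of $C$ are the relations of $C(A_\infty)$. Hence
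$$\sum_v\dim C(A_v)=\dim C\le\dim C(A_\infty).$$
Two non-parallel lines cross exactly once, so the lemma follows from (\ref{length}). \qed

The bound on $d_2-d_1$ in the next proof is due to Abe \cite{A}.

\begin{corollary}\label{classes}
Consider distinct lines in $\mathbb R^2$ forming $h$ parallel classes of sizes $m_1,\dots,m_h$, and let $r(v)$ be the number of lines through a crossing point $v$. For any unit vectors $e_1,\dots,e_h\in\mathbb R^2$,
$$\sum_v\binom{r(v)-1}{2}\le\sum_{i<j}m_im_j\,\frac{1+e_i\cdot e_j}{2}+h^2 .$$
\end{corollary}

{\bf Proof.} Put $m=\sum m_i$, and let $(f,g)\ne 0$ be an element of degree $d_1$ in $\Der(A_\infty)$. If $f$ and $g$ are linearly independent, their Jacobian is a non-zero form of degree $2d_1-2$ divisible by $\prod\alpha_i^{m_i-1}$, so $d_2-d_1\le h-2$. Otherwise $(f,g)$ is a polynomial times a constant vector, and this polynomial is divisible by all but at most one of the $\alpha_i^{m_i}$. Then $d_2-d_1\le 2\max m_i-m\le|\sum m_ie_i|$. In both cases
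$$\Phi(A_\infty)\ge\frac{m^2-|\sum m_ie_i|^2-h^2}{4}=\sum_{i<j}m_im_j\,\frac{1-e_i\cdot e_j}{2}-\frac{h^2}4 .$$
By Lemma \ref{affine} this is a lower bound for $\sum_v(r(v)-1)$. Subtract it from $\sum_v\binom{r(v)}2=\sum_{i<j}m_im_j$. \qed

\subsection{Multiple lines over a finite field}

\begin{definition}
A multiset $A$ of $n$ lines in a projective plane is {\it semistable} if every line has multiplicity at most $n/3$ and $|A_v|\le 2n/3$ for every point $v$.
\end{definition}

The next proposition replaces the count of points from the introduction. The sum on its left is the second coefficient of the characteristic polynomial of Abe, Terao and Wakefield \cite{ATW}. The Frobenius vector field used in the proof is a standard tool for arrangements over finite fields, see \cite{Y2}.

\begin{proposition}\label{frobenius}
Let $A$ be a semistable multiset of $n$ lines in the projective plane over a finite field $k$, and let $q$ be a power of $|k|$ with $n/3<q<n$. Let $A^1,\dots,A^h$ be sub-multisets of $A$, each of them concurrent, with $\sum|A^i|\le n-q$. Then
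$$\sum_v\Phi(A_v)\ge q(n-q)+\sum_{i=1}^h\Phi(A^i).$$
\end{proposition}

{\bf Proof.} We work on the projective plane over $\bar k$. Let the distinct lines $H$ of $A$ have equations $\alpha_H=0$ with coefficients in $k$, and multiplicities $m_H$. The map $\theta\mapsto(\alpha_H(\theta))_H$ gives an exact sequence of sheaves
$$0\to\mathcal F\to\mathcal O^3\to\bigoplus_H\mathcal O/\mathcal O(-m_HH)\to\mathcal C\to0 .$$
Near a point $v$ the middle map is the map (\ref{map}) for $A_v$, extended by zero on a third summand. So $\mathcal F$ is a vector bundle of rank three, and $\mathcal C$ has length $\sum_v\dim C(A_v)$. Taking Chern characters and using (\ref{length}), we find $c_1(\mathcal F)=-n$ and
$$c_2(\mathcal F)=\frac{n^2-\sum m_H^2}{2}-\sum_v\dim C(A_v)=\sum_v\Phi(A_v).$$

Let $\varphi=(X^q,Y^q,Z^q)$. We have $\alpha_H(\varphi)=\alpha_H^q$ and $m_H<q$, so $\varphi$ is a section of $\mathcal F(q)$. It vanishes nowhere, since it vanishes nowhere as a section of $\mathcal O(q)^3$. Thus $\mathcal G=\mathcal F/\mathcal O(-q)$ is a bundle of rank two. With $N=n-q$ we have
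$$c_1(\mathcal G)=-N,\qquad c_2(\mathcal F)=qN+c_2(\mathcal G).$$
It remains to show that $\Phi(A^i)\le c_2(\mathcal G)\,|A^i|/N$ for every $i$, and that $c_2(\mathcal G)\ge0$.

Every section of a twist of $\mathcal G$ lifts to $\mathcal F$, because line bundles on the plane have no first cohomology. So there is a least integer $a$ with $H^0(\mathcal G(a))\neq0$, and $a\ge0$.

Suppose first that $a>N/2$. We use Schwarzenberger's argument \cite{S}. Put $j=\lfloor N/2\rfloor$. Then $H^0(\mathcal G(j))=0$, and by Serre duality $H^2(\mathcal G(j))=H^0(\mathcal G(N-j-3))^*=0$. The first Chern class $c$ of $\mathcal G(j)$ is $0$ or $-1$, and Riemann--Roch gives
$$0\ge\chi(\mathcal G(j))=2+\frac{c(c+3)}2-c_2(\mathcal G)+j(N-j).$$
Hence $c_2(\mathcal G)\ge N^2/4$. This suffices, since $\Phi(A^i)\le|A^i|^2/4\le |A^i|N/4$.

Suppose now that $a\le N/2$. By minimality of $a$, a non-zero section of $\mathcal G(a)$ has finitely many zeros. So $c_2(\mathcal G(a))\ge0$, that is, $c_2(\mathcal G)\ge a(N-a)\ge 0$. Lift this section to a triple $(\theta_1,\theta_2,\theta_3)$ of forms of degree $a$. Fix $i$ with $A^i$ non-empty, and choose coordinates in which the lines of $A^i$ pass through $v=(0:0:1)$.

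If $\theta_1=\theta_2=0$, then $\theta_3$ is divisible by $\alpha_H^{m_H}$ for every $H$ missing $v$. This gives $a\ge n-|A_v|\ge n/3>N/2$, which is false. So the coefficient of some power of $Z$ in $(\theta_1,\theta_2)$ is a non-zero element of $\Der(A^i)$. The smaller exponent $d$ of $A^i$ is therefore at most $a$, and
$$\frac{\Phi(A^i)}{|A^i|}=d\Big(1-\frac d{|A^i|}\Big)\le d\Big(1-\frac dN\Big)\le a\Big(1-\frac aN\Big)\le\frac{c_2(\mathcal G)}{N}.$$
\qed

\subsection{Reduction modulo a prime}\label{reduction}

Let $K$ be a finite extension of $\mathbb Q_p$, with valuation $\ord$, ring of integers $R$, uniformiser $\pi$ and residue field $k$. A point or a line $x$ of $KP^2$ has a {\it reduction} $\bar x$ in $kP^2$, obtained from its primitive homogeneous coordinates. A set $\mathcal L$ of lines reduces to a multiset $\overline{\mathcal L}$. The first lemma is a case of Langton's semistable reduction argument \cite{Lt}.

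\begin{lemma}\label{semistable}
Let $\mathcal L$ be a set of $n\ge3$ lines in $KP^2$, at most $n/2$ of them concurrent. Then $\overline{\mathcal L}$ is semistable in suitable projective coordinates.
\end{lemma}

{\bf Proof.} Represent the lines by vectors $x\in K^3$. For an $R$-lattice $\Lambda\subset K^3$, let $\ord_\Lambda x$ be the largest $j$ with $x\in\pi^j\Lambda$, and put
$$\psi(\Lambda)=3\sum_x\ord_\Lambda x+n\ord\det\Lambda .$$
Take three copies of each vector. A subspace of dimension $j$ contains at most $jn$ of these $3n$ vectors, so by Edmonds' partition theorem \cite{Ed} they split into $n$ bases. For a basis $x,y,z$ we have
$$\ord_\Lambda x+\ord_\Lambda y+\ord_\Lambda z+\ord\det\Lambda\le\ord\det(x,y,z).$$
Hence the integer-valued function $\psi$ has a maximum, say at $\Lambda$.

Suppose that $n_U$ of the lines reduce into a $j$-dimensional subspace $U$ of $\Lambda/\pi\Lambda$. Replacing $\Lambda$ by the preimage of $U$ changes $\psi$ by $-3(n-n_U)+n(3-j)=3n_U-jn$. So $n_U\le jn/3$, and a basis of $\Lambda$ gives the required coordinates. \qed

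A {\it ball} is a subset $z+\pi^jR^2$ of $R^2$, where $j\ge0$. It is the disjoint union of its {\it children} $z+\pi^jw+\pi^{j+1}R^2$, which are indexed by the points of $k^2$. A line meeting $R^2$ has an equation $as+bt+c=0$ over $R$ with $(\bar a,\bar b)\neq(0,0)$. Its {\it direction} is the line $\bar as+\bar bt=0$ in $k^2$. The following facts are immediate from these equations.
\begin{itemize}
\item If a line meets a ball, then the children that it meets form a line in $k^2$ parallel to its direction.
\item If two lines with different directions meet a ball, then they cross inside it.
\item Two lines through a point of $R^2$ have the same reduction if and only if they have the same direction.
\end{itemize}

A {\it vertex} of $\mathcal L$ is a point that lies on at least two of its lines.

\begin{lemma}\label{tree}
Let $\mathcal L$ be a finite set of lines in $KP^2$, and let $A=\overline{\mathcal L}$. Then
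$$\sum_{v\in kP^2}\Phi(A_v)\le\sum_{\xi}\Phi\big(\overline{\mathcal L_\xi}\big),$$
where $\xi$ runs over the vertices of $\mathcal L$.
\end{lemma}

{\bf Proof.} Fix $v$, and choose coordinates over $R$ in which the points reducing to $v$ form the ball $\pi R^2$. For a ball $B$, let $A(B)$ be the multiset of directions of the lines of $\mathcal L$ meeting $B$. Then $A(\pi R^2)=A_v$, and Lemma \ref{affine} gives $\Phi(A(B))\le\sum\Phi(A(B'))$, where $B'$ runs over the children of $B$.

Iterate until the balls are so small that a ball containing a vertex meets only the lines through that vertex. A ball with $\Phi(A(B))>0$ is met by lines of two directions. So it contains a vertex $\xi$, and then $A(B)$ is a translate of $\overline{\mathcal L_\xi}$. Summing over $v$ proves the lemma. \qed

\section{Degenerate vertices}\label{degenerate}

\begin{definition}
A vertex of $\mathcal L$ is {\it degenerate} if it lies on four distinct lines $x_1,x_2,x_3,x_4\in\mathcal L$ with $\bar x_1=\bar x_2$ and $\bar x_3\neq\bar x_1$, $\bar x_4\neq\bar x_1$.
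\end{definition}

If a vertex $\xi$ is not degenerate, then either the lines through it have distinct reductions, or all but at most one of them have the same reduction. The values of $\Phi$ listed after (\ref{length}) show that in this case
\begin{equation}\label{nondeg}
\Phi\big(\overline{\mathcal L_\xi}\big)\le|\mathcal L_\xi|-1 .
\end{equation}
In this section we show that almost all vertices are of this kind.

\begin{proposition}\label{few}
For every $\varepsilon>0$ there are $n_1$ and $p_1$ such that, if $K$ is a finite extension of $\mathbb Q_p$ with $p\ge p_1$, then every set of $n\ge n_1$ lines in $KP^2$ has at most $\varepsilon n^2$ degenerate vertices.
\end{proposition}

For four families of parallel lines this is closely related to the growth of sums of dilates, see \cite{KL,B}. Here the lines are arbitrary, and we argue by extremality. We work with sequences in which $p\to\infty$, and we pass to subsequences freely. The symbols $O$, $o$, $\asymp$ and the word ``bounded'' refer to the sequence.

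A {\it system} is a finite set $Q\subset R^2$ together with four distinct lines $x_1(\xi),\dots,x_4(\xi)$ through each $\xi\in Q$. Put $X_i=X_i(Q)=\{x_i(\xi):\xi\in Q\}$ and $m_i=|X_i|$. Two lines determine $\xi$, so $|Q|\le m_im_j$ for $i\ne j$. We only consider systems in which all lines of $X_1\cup X_2$ have the same direction, called {\it horizontal}. We distinguish three types.
\begin{enumerate}
\item[I.] All lines of $X_3\cup X_4$ have the same direction, and it is not horizontal.
\item[II.] The sets of directions of $X_1$, $X_3$ and $X_4$ are pairwise disjoint.
\item[III.] The system has type II, and each of $X_3$, $X_4$ has only one direction.
\end{enumerate}
Each type is inherited by subsets of $Q$. Let $E=\{13,14,23,24\}$ for type I, and $E=\{13,14,23,24,34\}$ for types II and III. For $ij\in E$, no line of $X_i$ has the direction of a line of $X_j$.

Let $F(Q)$ be the geometric mean of the numbers $m_im_j$ with $ij\in E$. The {\it density} $\delta\le 1$ of a type is the supremum of $\limsup|Q|/F(Q)$ over all sequences of systems of this type with $|Q|\to\infty$ and $p\to\infty$. By a diagonal argument there is a sequence with $|Q|/F(Q)\to\delta$. We call such a sequence {\it extremal}. Proposition \ref{few} will be deduced from the following statement.

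\begin{proposition}\label{zero}
Each of the three types has density zero.
\end{proposition}

We need two lemmas. The first one does not use the directions.

\begin{lemma}\label{labels}
Let $i\neq j$ and $m_i,m_j\le Cm$. Suppose that each point $\xi$ of a subset of $Q$ has a label, which is a function of $x_i(\xi)$ and also a function of $x_j(\xi)$. Then for every $\eta>0$, at most $C^2/\eta$ labels account for all but $\eta m^2$ points of this subset.
\end{lemma}

{\bf Proof.} If a label belongs to $a$ lines of $X_i$ and $b$ lines of $X_j$, then it occurs at most $ab$ times. The labels with $a\le\eta m/C$ occur at most $\eta m^2$ times in total, and there are at most $C^2/\eta$ other labels. \qed

\begin{lemma}\label{extremal}
Suppose that a type has positive density. Then it has an extremal sequence in which all $m_i\asymp m:=\sqrt{|Q|}$, and for which there is a finite or infinite list $w_1,w_2,\dots$ of at least two distinct points of $k^2$, varying along the sequence, with the following properties.
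\begin{enumerate}
\item The part $Q_a$ of $Q$ that reduces to $w_a$ forms an extremal sequence. We have $|Q_a|/|Q|\to\nu_a>0$, and $\sum\nu_a=1$.
\item The proportion of lines of $X_i$ whose reductions contain $w_a$ tends to a limit $f_i(a)$, and all but $o(m)$ of these lines belong to $X_i(Q_a)$. For $ij\in E$ we have $f_i(a)f_j(a)=\nu_a$.
\item For every $\eta>0$ there is $a_0$ such that eventually, for $ij\in E$, the reductions of all but $\eta m^2$ pairs in $X_i\times X_j$ cross at one of $w_1,\dots,w_{a_0}$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Take any extremal sequence. The numbers $m_im_j$ with $ij\in E$ are at least $m^2$ and have geometric mean $O(m^2)$, so each of them is $O(m^2)$. Thus $m_1^2=(m_1m_3)(m_1m_4)/(m_3m_4)=O(m^2)$, and similarly for the other indices. It follows that all $m_i\asymp m$.

For each term of the sequence choose a chain of balls $R^2=B_0\supset\dots\supset B_l$, each a child of the preceding one. The length $l$ may be zero and need not be bounded. The chain partitions $R^2$ into {\it pieces}: the children of $B_l$, and the children of $B_j$ other than $B_{j+1}$ for $j<l$.

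We claim that for every $\eta>0$ a bounded number of pieces contain all but $\eta m^2$ points of $Q$. The children of a ball are arranged in horizontal rows. A horizontal line meeting the ball meets only one row, and a non-horizontal line meets exactly one child in each row. Let $\xi\in Q$ lie in a piece $W$ which is a child of $B_j$. There are two cases.
\begin{itemize}
\item Suppose that $j<l$ and $W$ is in the row of $B_{j+1}$. Then $x_3(\xi)$ meets $B_j$ and misses $B_{j+1}$, so it determines $j$, and then $W$. The same holds for $x_4(\xi)$. We apply Lemma \ref{labels} with the label $W$.
\item Otherwise $B_j$ is the last ball of the chain met by $x_1(\xi)$. So $x_1(\xi)$ determines $j$ and the row of $W$, and so does $x_2(\xi)$. By Lemma \ref{labels} it suffices to consider boundedly many rows. Within one row, $W$ is determined by $x_3(\xi)$ and by $x_4(\xi)$, and we apply the lemma again.
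\end{itemize}
This proves the claim.

Order the pieces $W_1,W_2,\dots$ by decreasing size of $Q\cap W_a$. We may assume that
$$|Q\cap W_a|/|Q|\to\nu_a,\qquad |X_i(Q\cap W_a)|/m_i\to f_i(a).$$
Keep only the indices with $\nu_a>0$. By the claim, $\sum\nu_a=1$. For $ij\in E$, every pair in the rectangle $X_i(Q\cap W)\times X_j(Q\cap W)$ crosses inside the ball $W$. So disjoint balls have disjoint rectangles, and $\sum_af_i(a)f_j(a)\le1$. Extremality of $Q$ and the inequality of arithmetic and geometric means give
$$\nu_a\le\Big(\prod_{ij\in E}f_i(a)f_j(a)\Big)^{1/|E|}\le\frac1{|E|}\sum_{ij\in E}f_i(a)f_j(a).$$
Summing over $a$, we see that all these inequalities are equalities. Hence $f_i(a)f_j(a)=\nu_a$ for $ij\in E$, and each $Q\cap W_a$ is extremal.

We apply this twice. First take the chain of all balls that contain more than half of $Q$. Then every $\nu_a$ is at most $1/2$, so $\nu_2>0$. The smallest ball $B$ containing $W_1$ and $W_2$ belongs to the chain, and is a union of pieces. We may assume that for each $a$ the inclusion $W_a\subset B$ eventually holds or eventually fails. The rectangles of $B$ are disjoint from those of the pieces outside $B$. So in the limit their relative sizes are at most
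$$1-\sum_{W_a\not\subset B}\nu_a=\lim|Q\cap B|/|Q| .$$
Thus $Q\cap B$ is extremal. Replace $Q$ by $Q\cap B$, and map $B$ onto $R^2$ by a translation and a homothety. Now two children of $R^2$ each contain a positive proportion of $Q$.

Next take the chain with $l=0$, and let $w_a\in k^2$ correspond to $W_a$. Property 1 has been proved, and property 3 follows from $\sum_af_i(a)f_j(a)=1$. The same equality shows that only $o(m^2)$ pairs of $X_i\times X_j$ lie in no rectangle of a piece. If a line of $X_i\setminus X_i(Q_a)$ meets $W_a$, then it forms such a pair with every line of $X_j(Q_a)$. Hence there are $o(m)$ such lines, and property 2 follows. \qed

{\bf Proof of Proposition \ref{zero}.} For each type in turn we assume that the density is positive, and take the sequence given by Lemma \ref{extremal}. For types II and III, property 2 gives
\begin{equation}\label{equal}
f_1(a)=f_3(a)=f_4(a)=\sqrt{\nu_a}<1 .
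\end{equation}

{\it Type III.} Choose coordinates in which the reductions of the lines of $X_1$, $X_3$ and $X_4$ are level sets of $t$, $s$ and $s+t$ respectively. For any $a$ and $b$, a positive proportion of the pairs in $X_1\times X_3$ cross at $(s(w_a),t(w_b))$. By property 3 we may assume that this point is some $w_c$. Then $f_3(a)=f_3(c)=f_1(c)=f_1(b)$.

So all the numbers in (\ref{equal}) are equal to one number $f<1$, and the list consists of $f^{-2}$ points. Let $S$, $T$ and $U$ be the sets of values of $s$, $t$ and $s+t$ on the list. Eventually each of them has at most $1/f$ elements. Hence the list is $S\times T$, we have $|S|=|T|=1/f\ge2$, and $|S+T|=|U|\le|S|$. For distinct $t,t'\in T$ it follows that $S+t=S+t'$. So $S$ is invariant under a non-zero translation, and $1/f=|S|\ge p$. This contradicts $p\to\infty$.

{\it Type II.} Since $f_1(1)<1$, property 3 shows that some $w_b$ is not in the row of $w_1$. Each of these two rows carries a positive proportion of $X_1$. Apply property 3 with a small $\eta$. The reductions of all but $O(\eta m)$ lines of $X_3\cup X_4$ cross both rows at points among $w_1,\dots,w_{a_0}$, so these lines have boundedly many directions. The exceptional lines are used by $O(\eta m^2)$ points of $Q$. Hence a positive proportion of $Q$ forms a system of type III. This is impossible by the previous case.

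{\it Type I.} Choose coordinates in which the two directions are $t=0$ and $s=0$. As for type III, the column of one point of the list and the row of another cross at a point of the list. Exchanging the roles of $X_1,X_2$ and $X_3,X_4$ if necessary, we get two points $w_a\ne w_b$ in the same row.

In the extremal system $Q_a$, all but $o(m)$ lines of $X_1(Q_a)$ occur as $x_1(\xi)$ at least a third of the average number of times. Indeed, otherwise we could delete a fixed proportion $\theta\in(0,1)$ of these lines, together with their points, and lose a proportion at most $\theta/3$ of $Q_a$. Since $F=\sqrt{m_1m_2m_3m_4}$, this would multiply $|Q_a|/F(Q_a)$ by at least $(1-\theta/3)/\sqrt{1-\theta}>1$. The same holds for $X_2$ and for $Q_b$.

Call $x_1(\xi)$ and $x_2(\xi)$ {\it partners of the first kind} if $\xi\in Q_a$, and {\it partners of the second kind} if $\xi\in Q_b$. Take the lines of $X_1\cup X_2$ that reduce to the row of $w_a$ and $w_b$. By property 2 and the preceding paragraph, after discarding $o(m)$ of them we obtain a set $X$ in which every line has at least $5\eta m$ partners of each kind, for a constant $\eta>0$.

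Identify a line $t=\alpha s+\beta$ of $X$ with $(\alpha,\beta)\in R^2$. Until the end of the proof, balls are taken in this plane of coefficients. A ball {\it separates} two lines if they lie in different children of it. Call a ball {\it splitting} if each of its children misses at least $\eta m$ of the lines of $X$ in the ball. A splitting ball separates at least $\eta^2m^2$ ordered pairs, and each pair is separated by exactly one ball. So the number of splitting balls is bounded.

For $x\in X$ let $N(x)$ be the smallest ball that contains $x$ and at least $\eta m$ lines of $X$. Let $X_0$ consist of $\lceil\eta m\rceil$ lines for which $N(x)$ has the largest radius. We claim that every $x\in X_0$ is separated from at least $\eta m$ of its partners by splitting balls.

Ignore the partners of $x$ that lie in $X_0$ or in the child of $N(x)$ containing $x$. At least $2\eta m$ partners of each kind remain. If a remaining partner $y$ lies outside $N(x)$, then the ball separating $x$ and $y$ contains $N(x)$ and $N(y)$ in different children, so it is splitting. We may therefore assume that at least $\eta m$ remaining partners of each kind lie in $N(x)=x+\pi^jR^2$.

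For such a partner write $y-x=\pi^j(\alpha,\beta)$. The vector $(\bar\alpha,\bar\beta)$ is non-zero and depends only on the child containing $y$. The crossing point of $x$ and $y$ satisfies $\bar\alpha\bar s+\bar\beta=0$, which determines $\bar s$. So no child contains remaining partners of both kinds. Hence $N(x)$ is splitting, and the claim follows.

Consequently there is one ball $(\alpha,\beta)+\pi^jR^2$ that separates $x_1(\xi)$ from $x_2(\xi)$ for a positive proportion of the points $\xi\in Q$. Pass to the coordinates $s$ and $(t-\alpha s-\beta)/\pi^j$. These points still lie in $R^2$, and their lines $x_3,x_4$ still have the direction $s=0$. The directions of $x_1(\xi)$ and $x_2(\xi)$ now differ from this direction and from each other.

Divide the directions at random into two classes. For some division, at least a quarter of these points have $x_1(\xi)$ in the first class and $x_2(\xi)$ in the second. After exchanging the indices $1,2$ with $3,4$, they form a system of type II with $\asymp m^2$ points and $O(m)$ lines. This is impossible by the previous case. \qed

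{\bf Proof of Proposition \ref{few}.} Suppose that there is a sequence with $n,p\to\infty$ and more than $\varepsilon n^2$ degenerate vertices. The plane $KP^2$ is covered by three coordinate charts $R^2$, so we may keep only the vertices in one of them. Choose $x_1,\dots,x_4$ at each vertex as in the definition.

By Lemma \ref{labels}, the common direction of $x_1$ and $x_2$ is the same for a positive proportion of these vertices. If $x_3$ and $x_4$ have equal directions for at least half of those, a second application of the lemma gives a system of type I. Otherwise a random division of the directions, as above, gives a system of type II. In both cases the system has $\asymp n^2$ points and $F\le n^2$, contrary to Proposition \ref{zero}. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

We return to the real plane. The following known results will be used.

\medskip
{\bf Szemer\'edi--Trotter} \cite{ST}. For $j\ge2$, there are $O(n^2/j^3+n/j)$ lines containing at least $j$ of $n$ given points.

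\smallskip
{\bf Elekes} \cite{El}. For every $c>0$ there is $c'>0$ such that the following holds for large $n$. If $T\subset\mathbb R$ has at most $n$ elements, and each of at least $cn$ lines contains at least $cn$ points of $T\times T$, then at least $c'n$ of these lines are concurrent or parallel.

\smallskip
{\bf Balog--Szemer\'edi--Gowers} \cite[Section 2.5]{TV}. For every $c>0$ there is $c'>0$ such that the following holds. If $T,U,V\subset\mathbb R$ have at most $n$ elements each, and $t+u+v=0$ has at least $cn^2$ solutions in $T\times U\times V$, then some $T'\subset T$ satisfies $|T'|\ge c'n$ and $|T'+T'|\le n/c'$.

\smallskip
{\bf Elekes--Nathanson--Ruzsa} \cite{ENR}. If $g$ is strictly convex or strictly concave on an interval containing a finite set $T$, then $|T+T|\cdot|g(T)+g(T)|\ge c|T|^{5/2}$ for an absolute constant $c>0$.

\subsection{Points on a bounded number of lines}

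In this subsection $h$ is fixed, $n\to\infty$, and $L_1,\dots,L_h$ are distinct lines in $\mathbb RP^2$. We consider a set $Y=Y_1\cup\dots\cup Y_h$ of at most $n$ points, where the points of $Y_i$ lie on $L_i$ and on no other $L_j$. No assumption is made on the degree.

\begin{proposition}\label{fewlines}
If $|Y_i|\le n/2$ for all $i$, then $b(Y)\ge n|Y|/2-n^2/4-o(n^2)$.
\end{proposition}

Recall how collinearity is expressed on three lines, away from their intersection points. If the lines are concurrent, then in suitable projective coordinates $a,b,c$ on them it is given by $a+b+c=0$. If they form a triangle, it is given by $abc=1$, which implies $\log|a|+\log|b|+\log|c|=0$.

Fix $\eta>0$. For distinct $i,j,l$, call a point $x\in Y_i$ {\it active} for $\{j,l\}$ if at least $\eta n$ lines through $x$ meet both $Y_j$ and $Y_l$. In this case the set $\{L_i\cap L_j,\,L_i\cap L_l\}$, which has one or two elements, is called a {\it mark} of $x$.

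\begin{lemma}\label{marks}
Only $o(n)$ points have two different marks.
\end{lemma}

{\bf Proof.} Otherwise there are $\asymp n$ points of some $Y_i$ that are active for the same two pairs, and these pairs give different marks. Let $\chi_1$ and $\chi_2$ be the functions $a$ or $\log|a|$ on $L_i$ associated above with the two triples of lines.

Take an affine coordinate $t$ on $L_i$ in which both marks are finite. Then $d\chi_1/dt=1/G_1(t)$ and $d\chi_2/dt=1/G_2(t)$, where $G_1,G_2$ are quadratic polynomials whose zero sets are the two marks. So $d\chi_2/d\chi_1=G_1/G_2$ is a non-constant rational function of degree at most two. Hence $L_i$ can be cut into boundedly many arcs, on each of which $\chi_1$ and $\chi_2$ are injective and $\chi_2$ is a strictly convex or strictly concave function of $\chi_1$. One arc contains a set $X$ of $\asymp n$ of our points.

The function $\log|\cdot|$ is at most two-to-one, so each point of $X$ gives at least $\eta n/2$ solutions of each of the two additive equations. Apply the Balog--Szemer\'edi--Gowers theorem to $\chi_1(X)$, and then to the image under $\chi_2$ of the resulting subset of $X$. We obtain $\asymp n$ points whose images under both $\chi_1$ and $\chi_2$ have sumsets of size $O(n)$. This contradicts the theorem of Elekes, Nathanson and Ruzsa. \qed

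{\bf Proof of Proposition \ref{fewlines}.} A {\it transversal} of a subset $S\subset Y$ is a line spanned by $S$ and different from all $L_i$. Let $\sigma(S)$ be the sum of $\binom{|S\cap\ell|-1}{2}$ over the transversals $\ell$ of $S$. Counting pairs gives
\begin{equation}\label{sigma}
b(Y)\ge\sum_{i<j}|Y_i||Y_j|-\sigma(Y).
\end{equation}
Choose unit vectors $e_i\in\mathbb R^2$ with
$$\Big|\sum|Y_i|e_i\Big|=\max\big(0,\;2\max_i|Y_i|-|Y|\big)\le n-|Y| .$$
Give a pair of points from $Y_i$ and $Y_j$, where $i\ne j$, the weight $(1+e_i\cdot e_j)/2\ge0$. Let $W(S)$ be the total weight of such pairs in $S$.

From the points with exactly one mark we form boundedly many {\it blocks}. The block of an intersection point $o$ consists of the points with mark $\{o\}$. The block of a triangle formed by three of the $L_i$ consists of the points on its sides whose mark is the pair of vertices on their side. Two points on different lines $L_i$ belong to at most one common block, since their marks determine it. Hence $\sum W(S)\le W(Y)$, where the sum is over all blocks.

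Every block satisfies $\sigma(S)\le W(S)+O(1)$. For the block of a point $o$ this is Corollary \ref{classes}, applied in the dual plane with $o$ as the line at infinity. For the block of a triangle, split each side according to the sign of its coordinate. The equation $abc=1$ allows four combinations of signs. For each of them, after taking logarithms, the solutions are the triple points of three families of parallel lines, and Corollary \ref{classes} applies. Each pair of points on different sides occurs in exactly one combination, so the four bounds add up to $W(S)+O(1)$.

Now consider the transversals of $Y$ with at least three points. Discard those that contain a point with two marks, and those that contain points $x\in Y_i$, $y\in Y_j$, $z\in Y_l$ with $x$ not active for $\{j,l\}$. By Lemma \ref{marks} we discard at most $h^2\eta n^2+o(n^2)$ transversals.

Take a remaining transversal, and look at the lines $L_i$ that carry its points. If three of them pass through a point $o$, then uniqueness of marks forces all of them through $o$. If no three are concurrent, then there are only three, since otherwise a point would have two marks. In both cases all points of the transversal lie in one block. Therefore
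$$\sigma(Y)\le W(Y)+h^4\eta n^2+o(n^2).$$
Since $\eta$ is arbitrary, (\ref{sigma}) gives
$$b(Y)\ge\frac{|Y|^2-|\sum|Y_i|e_i|^2}{4}-o(n^2)\ge\frac{|Y|^2-(n-|Y|)^2}4-o(n^2),$$
as required. \qed

\subsection{Proof of Theorem \ref{main}}

We first prove that $b(P)\ge(\frac14-\varepsilon)n^2$ for large $n$. Suppose that this fails for a sequence of sets $P$ with $n\to\infty$. Let $L_1,L_2,\dots$ be the lines spanned by $P$, in decreasing order of $r(L_i)$. Passing to a subsequence, we may assume that $r(L_i)/n\to\lambda_i$ for every $i$. Two lines share at most one point, so $\sum\lambda_i\le1$. Fix a small $\gamma\in(0,\frac1{12})$, and an integer $h$ with $\sum_{i>h}\lambda_i<\gamma$.

\medskip
{\it Case 1: $\sum\lambda_i\le\frac12$.} By the prime number theorem, for large $n$ there is a prime $p$ such that $q=p^{D!}$ satisfies
$$\Big(\frac12-2\gamma\Big)n\le q\le\Big(\frac12-\gamma\Big)n .$$
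Note that $p\to\infty$. The field $\mathbb Q_p$ has infinite transcendence degree over $\mathbb Q$, so $\mathbb Q(t_1,\dots,t_s)$ embeds in it. Hence the field containing the coordinates of $P$ embeds in an extension $K$ of $\mathbb Q_p$ of degree at most $D$. The residue degree of $K$ divides $D!$, so $q$ is a power of $|k|$.

Let $\mathcal L$ be the set of lines in $KP^2$ dual to $P$. Its vertices $\xi$ correspond to the lines $\ell$ spanned by $P$, and $|\mathcal L_\xi|=r(\ell)$. By Lemma \ref{semistable} we may assume that $A=\overline{\mathcal L}$ is semistable. Write $\Phi(\ell)$ for $\Phi(\overline{\mathcal L_\xi})$, and let $A^i$ be the reduction of the pencil dual to $P\cap L_i$. For large $n$ we have $\sum_{i\le h}|A^i|\le(\frac12+\gamma)n\le n-q$. Lemma \ref{tree} and Proposition \ref{frobenius} give
\begin{equation}\label{lower}
\sum_{\ell\neq L_1,\dots,L_h}\Phi(\ell)\ge q(n-q)\ge\Big(\frac14-4\gamma^2\Big)n^2 .
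\end{equation}

By (\ref{nondeg}), the non-degenerate vertices contribute at most $b(P)$ to this sum. For the others we use $\Phi(\ell)\le r(\ell)^2$. Those with $r(\ell)\le1/\gamma$ contribute $o(n^2)$, by Proposition \ref{few}. The remaining ones satisfy $1/\gamma<r(\ell)\le\gamma n$ for large $n$. Applying the Szemer\'edi--Trotter theorem to the real set $P$ and summing over dyadic values of $j$ in this range, we bound their contribution by
$$\sum_jO\big(j^2(n^2/j^3+n/j)\big)=O(\gamma n^2),$$
with an absolute constant. So (\ref{lower}) gives $b(P)\ge(\frac14-O(\gamma)-o(1))n^2$. For small $\gamma$ this is a contradiction.

\medskip
{\it Case 2: $\sum\lambda_i>\frac12$.} Increase $h$ so that $\sum_{i\le h}\lambda_i>\frac12$. Let $Y_i$ be the set of points of $P$ that lie on $L_i$ and on no other of $L_1,\dots,L_h$, and let $Y=\bigcup Y_i$. Then $|Y|>n/2$ for large $n$. Let $P'$ be the set of points of $P$ on none of these lines, so that $|P'|=n-|Y|-O(1)$.

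Let $Z$ be the set of $x\in P'$ such that, for some $i<j$, at least $\gamma n/h^2$ lines through $x$ meet both $Y_i$ and $Y_j$. We claim that $|Z|\le(\gamma+o(1))n$. Suppose instead that $|Z|\ge(\gamma+2\tau)n$ along a subsequence, with $\tau>0$. Fix any $h'>h$. For large $n$, at least $\tau n$ points of $Z$ lie on none of $L_1,\dots,L_{h'}$, and at least $\tau n/h^2$ of them share the same pair $i,j$.

Choose affine coordinates in which $L_i$ and $L_j$ consist of the points $(s,0)$ and $(t,1)$. The projection from a point $(u:1:w)$ maps $L_i$ to $L_j$ by $t=(1-w)s+u$. Thus our points give distinct lines in the $(s,t)$-plane, each containing at least $\gamma n/h^2$ points of $Y_i\times Y_j$. Concurrent or parallel lines correspond to collinear points. By the theorem of Elekes, at least $c'n$ of our points are collinear, where $c'>0$ does not depend on $h'$. Their line is not among $L_1,\dots,L_{h'}$. So $\lambda_{h'+1}\ge c'$ for every $h'>h$, which is impossible. This proves the claim.

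A point of $P'\setminus Z$ is joined to $Y$ by at least $|Y|-\gamma n$ distinct lines. Adding a point to a set increases $b$ by the number of lines joining it to that set. Proposition \ref{fewlines} now gives
\begin{align*}
b(P)&\ge\frac{n|Y|}2-\frac{n^2}4+|Y|(n-|Y|)-2\gamma n^2-o(n^2)\\
&=\frac{n^2}4+\Big(|Y|-\frac n2\Big)(n-|Y|)-2\gamma n^2-o(n^2).
\end{align*}
For small $\gamma$ this is again a contradiction. The bound on $b(P)$ is proved.

\medskip
Let $L$ be the number of spanned lines and $I$ the number of incidences, so that $b(P)=I-L$. The dual arrangement has $L$ vertices and $I$ edges. By Euler's formula it has $b(P)+1$ regions, which proves part 1. As in Melchior's argument \cite{M}, every region has at least three sides, so $2I\ge3(b(P)+1)$. This gives part 3, and $L=I-b(P)\ge b(P)/2$ gives part 2. \qed

{\bf Proof of Corollary \ref{dirac}.} If a line contains more than $n/2$ of the points, then any point of the set off this line lies on more than $n/2$ spanned lines. Otherwise apply part 3 of Theorem \ref{main} and average over the points. \qed

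\section{Discussion}\label{discussion}

The bound on the degree was used once, at the start of Case 1. It provided a $p$-adic field containing the coordinates, with $p$ large and with a power of $|k|$ slightly below $n/2$. The proof applies to every real set that has such an embedding. An arbitrary real set need not have one, and the following statement remains open.

\begin{conjecture}
An arrangement of $n$ lines in $\mathbb RP^2$, at most $n/2$ of them concurrent, has at least $(\frac14-o(1))n^2$ regions.
\end{conjecture}

This would imply the asymptotic form of Conjecture \ref{zeeuw} for all real sets. By Theorem \ref{main}, the degrees in a sequence of counterexamples must tend to infinity. The corresponding bound on $b(P)$ is false over $\mathbb C$: the Fermat configurations, whose coordinates are roots of unity of growing order, have $b(P)\sim\frac29n^2$.

\medskip
{\bf Rational configurations.} The regular polygon examples attain all three constants of Theorem \ref{main}, but their degrees are unbounded. Two pencils attain the first constant over $\mathbb Q$. To attain the second or the third, an arrangement must have about $n^2/4$ regions, almost all of them triangles.

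\begin{problem}
Are the constants $\frac18$ and $\frac38$ best possible for sets of rational points?
\end{problem}

\end{document}
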